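\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\git}{/\!\!/}
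\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Multiples of semi-rigid sheaves\\ and representations of current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A stable sheaf $\F$ on a polarized projective manifold determines a
point $[\F^{\oplus n}]$ in a moduli space of semistable sheaves for
every $n \geq 1$. Some of the nearby points are obtained by deforming
the $n$ summands separately. Whether there are others, and in
particular whether $\F^{\oplus n}$ deforms to a stable sheaf, decides
if passing to a multiple gives anything more than a symmetric power.

On a $K3$ surface the answer has been known for a long time. If
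$\Ext^1(\F,\F)$ has dimension $2$, the sheaf is {\em semi-rigid} in
the terminology of S.~Mukai \cite{Mu}, and its multiples give only
symmetric powers. If the dimension is larger, then $\F \oplus \F$
already deforms to a stable sheaf. The first moduli space of this kind
is the one whose resolution is K.~O'Grady's hyperk\"ahler manifold of
dimension $10$ \cite{OG1}. In both cases, what happens for $n=2$
happens for all $n \geq 2$.

In higher dimensions the question gained importance when A.~Bottini
\cite{Bo} found a manifold of O'Grady's type among the moduli spaces
of sheaves on a hyperk\"ahler fourfold. One could hope to repeat the
passage to multiples and obtain new symplectic varieties. This has led
Bottini and R.~Carini \cite{BC} to a general theory. They assume that
$\F$ has unobstructed deformations and a formal derived endomorphism
algebra, and they call $\F$ semi-rigid if $\F \oplus \F$ has no stable
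deformations. They characterize this property in terms of the Yoneda
product, and they prove that for a semi-rigid $\F$ the direct sums fill
an irreducible component of the moduli space near $[\F^{\oplus n}]$,
for every $n$.

Their paper leaves open whether there can be other components, made of
stable sheaves. They rule this out when the Yoneda product is injective
on $\Lambda^2\Ext^1(\F,\F)$, which is more than semi-rigidity gives.

\bigskip

We show here that the other components do exist. Moreover, no fixed
number of summands is enough to test for them: the first stable
deformation can occur at any prescribed $n \geq 3$. There is an example
for each simple Lie algebra $\g \neq \ssl_2$. In this example we
determine the moduli space near $[\F^{\oplus n}]$ for all $n$. It is
the moduli scheme of $n$-dimensional representations of the current
algebra $t\g[t]$, and its components can be listed. We also find the
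least dimension of $\Ext^1(\F,\F)$ for which extra components are
possible; it is $5$.

These examples satisfy all the assumptions of \cite{BC}, but the
ambient varieties are not symplectic. We therefore add a semi-rigid
sheaf on a projective hyperk\"ahler manifold whose fourth multiple
deforms to a stable sheaf. For that sheaf we make no claim of
formality. We do not settle the question within the narrower classes of
line bundles and of hyperholomorphic bundles.

\section{Main results}

We work over $\C$. Stability means Gieseker stability of pure sheaves,
as in \cite{Si,HL}. Let $\F$ be a stable sheaf on a smooth polarized
projective variety $X$. Denote by $\M(n)$ the moduli scheme of
semistable sheaves with the Hilbert polynomial of $\F^{\oplus n}$. We
say that $\F^{\oplus n}$ {\em has stable deformations} if the point
$[\F^{\oplus n}]$ lies in the closure of the stable locus of $\M(n)$.

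The sheaf $\F$ is {\em semi-rigid} if $\F^{\oplus 2}$ has no stable
deformations. Since moduli spaces of semistable sheaves are proper, it
is the same to ask, as in \cite{BC}, that every polystable sheaf close
to $\F^{\oplus 2}$ be a sum of two sheaves close to $\F$. The standing
assumption of \cite[Assumption 3.1]{BC} is the following.
\begin{equation}\label{ass}
\begin{gathered}
\text{The deformation space of $\F$ is smooth, and}\\
\text{the associative DG algebra $\RHom(\F,\F)$ is formal.}
\end{gathered}
\end{equation}

For a finitely generated Lie algebra $\h$, let $\Rep_n(\h)$ be the
affine scheme of homomorphisms $\h \to \gl_n$, and put
$$
Q_n(\h) = \Rep_n(\h) \git GL(n).
$$
The points of $Q_n(\h)$ are the semisimple $\h$-modules of dimension
$n$. We denote the trivial module by $0$. For a simple Lie algebra
$\g$, write $\g_+ = \g \otimes t\C[t]$.

\begin{theorem}\label{main}
Let $\g \neq \ssl_2$ be a simple Lie algebra. There exist a smooth
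projective variety $X$ and a sheaf $\F$ on $X$ with the following
properties, for every polarization.
\begin{enumerate}
\item The sheaf $\F$ is stable and semi-rigid, and it satisfies
\eqref{ass}.
\item For every $n$, a Zariski open neighborhood of $[\F^{\oplus n}]$
in $\M(n)$ is isomorphic to $Q_n(\g_+)$. The point $[\F^{\oplus n}]$
corresponds to $0$, and stable sheaves correspond to simple modules.
\item The sheaf $\F^{\oplus n}$ has stable deformations if and only if
$n$ is a product of dimensions of irreducible representations of $\g$.
\end{enumerate}
\end{theorem}

Thus for $\g = \ssl_m$, $m \geq 3$, there are no stable deformations
for $2 \leq n < m$, and there are some for $n=m$. For $\g$ of type
$E_8$, the first ones appear at $n = 248$.

To describe the components, let $V_\lambda$ be the irreducible
$\g$-module with highest weight $\lambda$. By a {\em word} we mean an
unordered list $\Lambda = (\lambda_1,\dots,\lambda_\ell)$ of non-zero
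dominant weights, possibly empty and possibly with repetitions. Its
{\em length} is $\ell(\Lambda) = \ell$, and its {\em rank} is $\prod_i
\dim V_{\lambda_i}$. A {\em type of size $n$} is an unordered list
$\tau = (\Lambda_1,\dots,\Lambda_k)$ of words whose ranks add up to
$n$.

\begin{prop}\label{components}
The irreducible components $Q_\tau$ of $Q_n(\g_+)$ are in bijection
with the types $\tau = (\Lambda_1,\dots,\Lambda_k)$ of size $n$. They
all pass through $0$, and
$$
\dim Q_\tau = k \dim\g + \ell(\Lambda_1) + \dots + \ell(\Lambda_k).
$$
The component $Q_\tau$ contains a simple module if and only if $k=1$.
If $k=1$ and some weight in $\Lambda_1$ is not a multiple of a
fundamental weight, then $Q_n(\g_+)$ is non-reduced at the generic
point of $Q_\tau$.
\end{prop}

The component of direct sums found in \cite{BC} is the one whose type
consists of $n$ empty words.

In Theorem~\ref{main} we have $\Ext^1(\F,\F) \cong \g^*$, a space of
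dimension at least $8$. The exact threshold is a little lower.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $\F$ be a semi-rigid stable sheaf satisfying \eqref{ass}. If
$\dim\Ext^1(\F,\F) \leq 4$, then $\F^{\oplus n}$ has no stable
deformations for any $n \geq 2$.
\item There is a semi-rigid stable sheaf $\F$ on a smooth projective
fivefold which satisfies \eqref{ass}, has $\dim\Ext^1(\F,\F) = 5$, and
is such that $\F^{\oplus 3}$ has stable deformations.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{hk}
There exist a projective hyperk\"ahler manifold of type $K3^{[8]}$ and
a sheaf $\F$ on it with smooth deformation space such that, for every
polarization, $\F$ is stable and semi-rigid, and $\F^{\oplus 4}$ has
stable deformations.
\end{theorem}

Section~\ref{def.sec} reduces the deformation theory of the zero
section of a vector bundle to a question on Lie algebras. It uses a
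formality statement, Proposition~\ref{frm}, whose proof is deferred to
Section~\ref{frm.sec}. Theorem~\ref{main},
Proposition~\ref{components} and Theorem~\ref{sharp} are proved in
Section~\ref{cur.sec}, and Theorem~\ref{hk} is proved in
Section~\ref{hk.sec}.

\section{Deformations of a multiple of the zero section}\label{def.sec}

\subsection{The Yoneda product.}\label{gen}
Let $\F$ be a stable sheaf with smooth deformation space, and let $V =
\Ext^1(\F,\F)$, with a basis $e_1,\dots,e_d$. We use Y.~Toda's
description of the moduli space \cite[Theorem 1.1]{To}. The algebra
$\Ext^*(\F,\F)$ has a minimal $A_\infty$-structure whose products
satisfy $\|m_k\| \leq C^k$ for some constant $C$. For $x = \sum e_i
\otimes x_i \in V \otimes \gl_n$, put
\begin{equation}\label{kappa}
\kappa(x) = \sum_{k \geq 2}\ \sum_{i_1,\dots,i_k}
m_k(e_{i_1},\dots,e_{i_k}) \otimes x_{i_1}\cdots x_{i_k}.
\end{equation}
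Then the analytic germ of $\M(n)$ at $[\F^{\oplus n}]$ is the germ of
$\kappa^{-1}(0)\git GL(n)$ at $0$. Stable sheaves correspond to the
tuples $(x_1,\dots,x_d)$ which act irreducibly on $\C^n$.

For $n=1$, smoothness means that $\kappa$ vanishes identically. In
particular, the Yoneda product $m_2$ is skew-symmetric on $V$ and
defines a map
$$
\Upsilon:\Lambda^2V \to \Ext^2(\F,\F).
$$
Under the assumption \eqref{ass}, the next Lemma is one half of the
criterion of Bottini and Carini. We need it without formality.

\begin{lemma}\label{criterion}
Let $\F$ be a stable sheaf with smooth deformation space. If
$\Ker\Upsilon$ contains no non-zero decomposable element $u \wedge v$,
then $\F$ is semi-rigid.
\end{lemma}

\begin{proof}
Let $n=2$, and put $c(x) = \sum_{i<j} (e_i \wedge e_j) \otimes
[x_i,x_j]$. The quadratic term of \eqref{kappa} is $\Upsilon(c(x))$.
In the terms of degree $k \geq 3$, rearrange each monomial so that its
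indices are non-decreasing. This changes the monomial by at most
$k^2|c(x)||x|^{k-2}$, where $|\cdot|$ is the largest operator norm of a
component. The rearranged terms cancel, because $\kappa=0$ for $n=1$.
Therefore
$$
\kappa(x) = \Upsilon(c(x)) + O(|x|\,|c(x)|)
$$
for small $x$.

Choose a basis $s_1,s_2,s_3$ of $\ssl_2$ with $[s_1,s_2]=s_3$ and
cyclically, and write $x = u_0 \otimes 1 + \sum u_a \otimes s_a$. The
three components of $c(x)$ in this basis are $u_2 \wedge u_3$, $u_3
\wedge u_1$ and $u_1 \wedge u_2$. By the assumption and the compactness
of the Grassmannian of planes in $V$, we get $|\Upsilon(c(x))| \geq
\varepsilon|c(x)|$ for some $\varepsilon>0$. Hence every small solution
of $\kappa(x)=0$ has $c(x)=0$, and commuting matrices do not act
irreducibly on $\C^2$. Every point of the quotient close to $0$ is
represented by a small $x$, namely a vector of minimal length in the
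closed orbit. This proves the claim.
\end{proof}

If \eqref{ass} holds, one can replace $\kappa$ by its quadratic term,
for all $n$ at once. This quadratic model was used for ideal sheaves on
a $K3$ surface in \cite[Section 3]{KL}; the general statement is
\cite[Lemma 1.1, Remark 1.2]{BC}. As in the theory of flat connections
\cite{MPPS}, the quadratic cone is the scheme $\Rep_n(\h)$ for the {\em
holonomy Lie algebra}
\begin{equation}\label{hol}
\h = \operatorname{Lie}(V^*)/(R), \qquad
R = (\Ker\Upsilon)^\perp \subset \Lambda^2V^*.
\end{equation}
Here $\operatorname{Lie}(V^*)$ is the free Lie algebra on $V^*$. The
cone is invariant under dilations. Hence, under \eqref{ass}, the sheaf
$\F^{\oplus n}$ has stable deformations if and only if $\h$ has a
simple module of dimension $n$.

\subsection{Admissible subbundles.}
Let $Z$ be a smooth connected projective variety and $W$ a
finite-dimensional vector space. Let $\A \subset W \otimes \OO_Z$ be a
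subbundle of rank $r \geq 2$, and put $N = \A^*$.

\begin{defn}
The subbundle $\A$ is {\em admissible} if the natural map $W^* \to
H^0(Z,N)$ is an isomorphism and $H^i(Z,\Lambda^jN) = 0$ for $i>0$ and
$0 \leq j < r$.
\end{defn}

Let $\pi:Y = \operatorname{Spec}_Z\Sym\A \to Z$ be the total space of
$N$. Let $X \supset Y$ be its completion to a $\PP^r$-bundle over $Z$,
and let $\F$ be the structure sheaf of the zero section $Z \subset X$.
It is stable for every polarization.

\begin{prop}\label{frm}
If $\A$ is admissible, then $\RHom_X(\F,\F)$ is formal. We have
$\Ext^1(\F,\F) = W^*$ and $\Ext^2(\F,\F) = H^0(Z,\Lambda^2N)$, and the
Yoneda product on $\Ext^1(\F,\F)$ is the exterior product of sections
of $N$.
\end{prop}

The proof is in Section~\ref{frm.sec}. Since the exterior product is
skew-symmetric, the Proposition shows that $\F$ satisfies \eqref{ass}.
The space of relations in \eqref{hol} becomes
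\begin{equation}\label{RA}
R(\A) = \sum_{z \in Z}\Lambda^2\A_z \subset \Lambda^2W.
\end{equation}
We write $\h(\A) = \operatorname{Lie}(W)/(R(\A))$. A module over
$\h(\A)$ is a vector space $M$ with a linear map $W \to \End M$ which
sends every fiber $\A_z$ to a commuting family of operators.

\subsection{Spectral interpretation.}
For the zero section, the quadratic model is valid on a Zariski open
set. This follows from the spectral correspondence of \cite{BNR,Si}. If
$M$ is a finite-dimensional $\h(\A)$-module, then $M \otimes \OO_Z$ is
a module over $\Sym\A$. Thus it equals $\pi_*\F_M$ for a sheaf $\F_M$
on $Y$ with proper support, which we regard as a sheaf on $X$. For the
trivial module $\C^n$ we obtain $\F^{\oplus n}$.

\begin{prop}\label{open}
Let $\A$ be admissible. For every polarization of $X$, the assignment
$M \mapsto \F_M$ gives an open embedding $Q_n(\h(\A)) \subset \M(n)$.
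The sheaf $\F_M$ is stable if and only if $M$ is simple.
\end{prop}

\begin{proof}
Every line bundle on $Y$ is pulled back from $Z$. So the Hilbert
polynomial of a sheaf $\G$ on $X$ supported in $Y$ is that of
$\pi_*\G$. A non-zero subsheaf of $M \otimes \OO_Z$ has reduced Hilbert
polynomial at most that of $\OO_Z$, with equality only for the
subsheaves $M' \otimes \OO_Z$. The fibers $\A_z$ span $W$, so such a
subsheaf is $\A$-invariant exactly when $M'$ is a submodule. Hence
$\F_M$ is semistable, and its Jordan--H\"older factors correspond to
those of $M$.

Now let $\G$ be a flat family of sheaves on $X$ over a scheme $T$.
Consider the condition that a fiber $\G_t$ be supported in $Y$ and have
$\pi_*\G_t \cong \OO_Z^{\oplus n}$. Since $H^1(Z,\OO_Z)=0$, this
condition is open, and where it holds, $\pi_*\G$ is the pullback of a
vector bundle $M$ on $T$. A $\Sym\A$-module structure on this pullback
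is given by a section of
$$
H^0(Z,N) \otimes \End M = W^* \otimes \End M
$$
whose commutator vanishes on $R(\A)$. Thus the condition defines an
open substack $[\Rep_n(\h(\A))/GL(n)]$ of the stack of semistable
sheaves.

An iterated extension of sheaves of the form $\F_M$ is again of this
form, because $H^1(Z,\OO_Z)=0$. So the substack is a union of
$S$-equivalence classes. It is therefore the preimage of an open
subscheme of $\M(n)$, and that subscheme is its good quotient
$Q_n(\h(\A))$.
\end{proof}

\section{Representations of the current algebra}\label{cur.sec}

Let $\g \neq \ssl_2$ be a simple Lie algebra, with simply connected
group $G$, simple roots $\alpha_i$, root vectors $e_\alpha$ and highest
root $\theta$. Let $I$ be the set of those $i$ for which $\alpha_i$ is
not orthogonal to $\theta$. Denote by $R_\g \subset \Lambda^2\g$ the
kernel of the bracket. The following fact is due to B.~Kostant
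\cite{Ko} and to H.~Garland and J.~Lepowsky \cite{GL}.

\begin{lemma}\label{gl}
The map $x \mapsto x \otimes t$ gives an isomorphism
$\operatorname{Lie}(\g)/(R_\g) \cong \g_+$. Moreover, $R_\g =
\bigoplus_{i \in I}V_{2\theta-\alpha_i}$, with highest weight vectors
$e_\theta \wedge e_{\theta-\alpha_i}$.
\end{lemma}

\begin{proof}
The graded Lie algebra $\g_+$ is generated in degree $1$, and its
minimal space of relations is $H_2(\g_+)$. By \cite{GL}, this homology
has one irreducible summand for each minimal coset representative $w$
of length $2$ in the affine Weyl group modulo the finite one. If $\rho
- w\rho = p\delta - \lambda$, the summand is $V_\lambda$ in degree $p$.
These representatives are $w = s_0s_i$ with $i \in I$. Since $\alpha_i
\neq \theta$, we have $\langle\alpha_i,\theta^\vee\rangle=1$, and
$$
\rho - w\rho = 2\alpha_0+\alpha_i = 2\delta - (2\theta-\alpha_i).
$$
So all the relations have degree $2$, where they form the space $R_\g$.
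The vectors $e_\theta \wedge e_{\theta-\alpha_i}$ lie in $R_\g$ and are
killed by all $e_{\alpha_j}$.
\end{proof}

We must therefore find an admissible bundle of commutative subalgebras
of $\g$ with enough fibers to span $R_\g$.

\begin{lemma}\label{homog}
If $\g \neq \ssl_2,\ssl_3$, there is an admissible subbundle $\A
\subset \g \otimes \OO_Z$ with $R(\A) = R_\g$.
\end{lemma}

\begin{proof}
The set $I$ consists of the two end nodes of the Dynkin diagram in type
$A$, and of one node in the other types. So it is not the whole
diagram. Choose a proper standard parabolic subgroup $P \subset G$
whose Levi factor has all the $\alpha_i$, $i \in I$, among its roots.
Let $\mathfrak a \subset \g$ be the space of invariants of the
unipotent radical of $P$. It is the irreducible module over the Levi
factor generated by $e_\theta$. In the grading of $\g$ defined by $P$
it lies in the top degree, which is positive. Hence $\mathfrak a$ is
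commutative. It contains $e_\theta$ and $e_{\theta-\alpha_i}$ for $i
\in I$.

Put $Z = G/P$ and $\A = G \times_P \mathfrak a$. Then $R(\A)$ is a
$G$-submodule of $R_\g$ which contains the highest weight vectors of
Lemma~\ref{gl}, so $R(\A)=R_\g$. By the Borel--Weil theorem, $H^0(Z,N)
= \g^*$. The unipotent radical acts trivially on $\Lambda^j\mathfrak
a^*$, so $\Lambda^jN$ is a sum of irreducible homogeneous bundles. Each
of them is globally generated. By Bott's theorem \cite{Bott}, an
irreducible homogeneous bundle has cohomology in at most one degree.
Hence $\Lambda^jN$ has no higher cohomology.
\end{proof}

\begin{remark}\label{grass}
For $\g=\ssl_m$, $m \geq 4$, one can take for $Z$ the Grassmannian
$Gr(2,m)$. Then $\A = \Omega_Z$ and $N = T_Z$, and the sheaves $\F_M$
are co-Higgs bundles in the sense of N.~Hitchin \cite{Hi}.
\end{remark}

For $\ssl_3$, and for the smaller example of Theorem~\ref{sharp}, we
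use the varieties of reductions studied by A.~Iliev and L.~Manivel
\cite{IM}. The little that we need can be checked directly.

\begin{lemma}\label{red}
Let $W$ be either $\ssl_3$ or the space of traceless symmetric $3
\times 3$ matrices. There is an admissible subbundle $\A \subset W
\otimes \OO_Z$ of rank $2$, with $\dim Z = \dim W-2$, such that $R(\A)$
is the kernel of the bracket $\Lambda^2W \to \ssl_3$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group $\operatorname{Aut}(\ssl_3)$ in the first
case and $SO(3)$ in the second. Let $Z_0 \subset Gr(2,W)$ be the
$\Gamma$-orbit of the plane of diagonal matrices; it is irreducible.
Take for $Z$ a projective resolution of the closure of $Z_0$ which is
an isomorphism over $Z_0$, and for $\A$ the tautological subbundle. All
its fibers are commutative.

A matrix in $W$ with distinct eigenvalues lies in exactly one
commutative plane, its centralizer, and this plane belongs to $Z_0$.
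Therefore the natural map $\PP(\A) \to \PP(W)$ of the varieties of
lines is birational. Both varieties are smooth, so that
$$
H^i(Z,\Sym^jN) = H^i(\PP(\A),\OO(j)) = H^i(\PP(W),\OO(j))
$$
for $j \geq 0$. Taking $j=0,1$, we see that $\A$ is admissible.

The space $R(\A)$ is a non-zero $\Gamma$-submodule of the kernel of the
bracket, so it suffices to show that this kernel is irreducible. For
$\ssl_3$ it is $V_{3\omega_1} \oplus V_{3\omega_2}$ by Lemma~\ref{gl},
and an outer automorphism exchanges the summands. In the second case
$\Lambda^2W$ is the sum of irreducible $SO(3)$-modules of dimensions
$7$ and $3$, and the bracket maps it onto $\so_3$.
\end{proof}

We turn to the modules over $\g_+$. Let $\Lambda =
(\lambda_1,\dots,\lambda_\ell)$ be a word, $\chi \in \g^*$ a linear
form, and $a \in \C^\ell$ a vector. Define $M(\Lambda,\chi,a)$ to be
the space $V_{\lambda_1} \otimes \dots \otimes V_{\lambda_\ell}$ on
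which $x \otimes f \in \g_+$ acts by
\begin{equation}\label{ev}
f'(0)\chi(x) + \sum_i f(a_i)\,x^{(i)}.
\end{equation}
Here $x^{(i)}$ is the action of $x$ on the $i$-th factor. The next
Lemma is an instance of the well-known classification by evaluation
modules, see e.g.\ \cite{NSS}. We give the proof because the ring
$t\C[t]$ has no unit.

\begin{lemma}\label{simple}
The module $M(\Lambda,\chi,a)$ is simple if and only if the numbers
$a_i$ are non-zero and pairwise distinct. Every finite-dimensional
simple $\g_+$-module is of this form, and it determines $\chi$ and the
set of pairs $(a_i,\lambda_i)$.
\end{lemma}

\begin{proof}
For a finite set $S \subset \C^*$, the evaluation map $\g_+ \to \g^S$
is onto. This proves simplicity under the stated condition. It also
proves uniqueness, since $\chi(x)$ is the trace of $x \otimes t$
divided by the dimension. If $a_i=0$, the module is a sum of $\dim
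V_{\lambda_i}$ copies of a smaller one. If $a_i=a_j$ with $i \neq j$,
it is not simple because $V_{\lambda_i} \otimes V_{\lambda_j}$ is a
reducible $\g$-module. Indeed, $\End V_{\lambda_i}$ and $\End
V_{\lambda_j}$ both contain $\C \oplus \g$, so the tensor product has a
non-scalar endomorphism.

Let $M$ be a finite-dimensional simple module, with annihilator $J
\subset \g_+$. For each root $\alpha$ there is a non-zero $f_\alpha$
with $e_\alpha \otimes f_\alpha \in J$. Let $f$ be the product of all
the $f_\alpha$. Taking brackets with the Cartan subalgebra tensored by
$t\C[t]$, we get $e_\alpha \otimes ft\C[t] \subset J$. Taking brackets
with $e_{-\alpha} \otimes t$, we get $\g \otimes ft^2\C[t] \subset J$.
By the Chinese remainder theorem, $M$ is a module over a finite direct
sum
$$
\bigl(\g \otimes t\C[t]/(t^p)\bigr) \oplus
\bigoplus_{a \in S}\g \otimes \C[t]/(t-a)^p, \qquad S \subset \C^*.
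$$
Hence it is a tensor product of simple modules over the summands. The
first summand is nilpotent and contributes a character $\chi$. In each
of the others, the radical equals its bracket with the whole summand,
so it acts by zero on a simple module. What remains is an irreducible
representation of $\g$ evaluated at $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the subbundle $\A$ from Lemma~\ref{homog}, or from Lemma~\ref{red}
if $\g=\ssl_3$. By Lemma~\ref{gl} we have $\h(\A) = \g_+$.
Proposition~\ref{frm} gives \eqref{ass}, and Proposition~\ref{open}
gives (ii). Rescaling $\chi$ and $a$ moves any simple module
arbitrarily close to $0$, so Lemma~\ref{simple} gives (iii). Finally,
$\g$ has no irreducible representation of dimension $2$, and therefore
$\F$ is semi-rigid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{components}]
For a type $\tau = (\Lambda_1,\dots,\Lambda_k)$, the direct sums
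$\bigoplus_j M(\Lambda_j,\chi_j,a^j)$ define a morphism
$$
\varphi_\tau:\prod_j\bigl(\g^* \times \C^{\ell(\Lambda_j)}\bigr) \to
Q_n(\g_+).
$$
The action of $x \otimes t$ is linear in the parameters, so
$\varphi_\tau$ commutes with dilations. Suppose that a point goes to
$0$, so that all $x \otimes t$ act nilpotently. Taking traces on the
summands, we find that $\chi_j=0$. On the summand with word
$(\lambda_1,\dots,\lambda_\ell)$ and vector $a$, we then have $\sum_i
a_i\mu_i=0$ for all choices of weights $\mu_i$ of $V_{\lambda_i}$.
Varying one $\mu_i$ at a time, we get $a=0$. Thus
$\varphi_\tau^{-1}(0)=\{0\}$, and $\varphi_\tau$ is finite. Its image
$Q_\tau$ is closed, irreducible and of the stated dimension. By
Lemma~\ref{simple}, these images cover $Q_n(\g_+)$, and $Q_\tau$
contains a simple module exactly when $k=1$.

Suppose that $Q_\sigma \subset Q_\tau$. A general point of $Q_\sigma$
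is a sum of simple modules whose words are those of $\sigma$ and whose
forms $\chi$ are pairwise distinct. On the other hand, all the
composition factors of a module $M(\Lambda,\chi,a)$ have the same form
$\chi$, because $\g_+$ acts on $M(\Lambda,0,a)$ through a semisimple
quotient. So if our point is the semisimplification of a module of type
$\tau$, every summand of that module is simple. Then $\sigma=\tau$ by
Lemma~\ref{simple}. Therefore the $Q_\tau$ are the irreducible
components, and they are distinct.

It remains to prove the last claim. Let $M = M(\Lambda,\chi,a)$ be
simple. Over the locus of simple modules, $\Rep_n(\g_+)$ is a principal
$PGL(n)$-bundle. So the tangent space to $Q_n(\g_+)$ at $M$ is
$H^1(\g_+,\End M)$. For $\xi \in \g^*$ and $\psi_i \in \Hom_\g(\g,\End
V_{\lambda_i})$, the Leibniz rule shows that
$$
x \otimes f \mapsto f'(0)\xi(x) + \sum_i f'(a_i)\,\psi_i(x)^{(i)}
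$$
is a cocycle. If $f$ vanishes at all the $a_i$, then $x \otimes f$ acts
by a scalar, and every coboundary vanishes on it. For such $f$, the
values $f'(0)$ and $f'(a_i)$ are still arbitrary. Hence our cocycle is
a coboundary only if $\xi$ and all the $\psi_i$ vanish.

By the multiplicity formula of \cite{PRV}, the dimension of
$\Hom_\g(\g,\End V_\lambda)$ is the number of fundamental weights which
occur in $\lambda$. Under the assumption of the Proposition, the
tangent space at every simple point of $Q_\tau$ thus has dimension
greater than $\dim\g+\ell(\Lambda) = \dim Q_\tau$. A general point of
$Q_\tau$ lies on no other component, so the scheme is not reduced
there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Let $V = \Ext^1(\F,\F)$. The space $\Ker\Upsilon$ contains no
non-zero decomposable element $u \wedge v$. Indeed, otherwise $u
\otimes x_1 + v \otimes x_2$ would lie in the quadratic cone for all
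$x_1,x_2 \in \gl_2$, and $\F$ would not be semi-rigid. If $\dim V \leq
3$, this forces $\Ker\Upsilon=0$. If $\dim V=4$, the decomposable
elements form a quadric in $\Lambda^2V$, so $\Ker\Upsilon$ is zero or
is spanned by a symplectic form $\omega$ on $V^*$.

When $\Ker\Upsilon=0$, the algebra $\h$ of \eqref{hol} is commutative.
In the remaining case it has the relations $[p,q]=\omega(p,q)z$ for
$p,q \in V^*$, with one element $z$ of degree $2$. In a symplectic
basis, $z = [p_1,q_1] = [p_2,q_2]$. The first expression commutes with
$p_2,q_2$, and the second with $p_1,q_1$. So $z$ is central and $\h$ is
nilpotent. By Lie's theorem, its finite-dimensional simple modules have
dimension $1$. The claim now follows from Subsection~\ref{gen}.

(ii) Apply Lemma~\ref{red} to the space $W$ of traceless symmetric
matrices. Then $\dim Z = 3$ and $\dim X = 5$, the sheaf $\F$ satisfies
\eqref{ass}, and $\Ext^1(\F,\F)=W^*$ has dimension $5$. The space
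$\Ker\Upsilon = R(\A)^\perp$ consists of the forms
$$
(x,y) \mapsto \tr(b[x,y]) = \tr([b,x]y), \qquad b \in \so_3.
$$
A non-zero element of $\so_3 \cong \ssl_2$ has rank $4$ on the
irreducible module $W$. So none of the non-zero forms is decomposable,
and $\F$ is semi-rigid by Lemma~\ref{criterion}. On the other hand, the
inclusion $W \subset \gl_3$ and its non-zero multiples make $\C^3$ into
a simple $\h(\A)$-module. By Proposition~\ref{open}, the sheaf
$\F^{\oplus 3}$ has stable deformations.
\end{proof}

\begin{remark}
A current algebra is involved in every example of this kind. Let $\F$
be semi-rigid and satisfy \eqref{ass}, and suppose that $\F^{\oplus n}$
has stable deformations for some $n \geq 2$. The image of $\h$ in a
simple module of dimension $n$ is reductive and not commutative. So
there is a surjection $p:\h \to \g$ onto a simple Lie algebra, and $\g
\neq \ssl_2$ by semi-rigidity. Since $\h$ is graded, $p$ is the value
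at $t=1$ of the graded homomorphism $\h \to \g_+$ which sends a
homogeneous element $y$ to $p(y) \otimes t^{\deg y}$.
\end{remark}

\section{A hyperk\"ahler example}\label{hk.sec}

Let $Z = Gr(2,4)$. By Remark~\ref{grass}, the relevant normal bundle is
$T_Z$, which is also the normal bundle of the diagonal in $Z \times Z$.
We first place this product in a hyperk\"ahler manifold. The method is
the familiar one of elementary modifications along rational curves.

\begin{lemma}\label{lagr}
There is a projective hyperk\"ahler manifold $X$ of type $K3^{[8]}$
which contains $Z \times Z$ as a Lagrangian submanifold.
\end{lemma}

\begin{proof}
Every even hyperbolic lattice of rank at most $10$ is the Picard
lattice of a projective $K3$ surface \cite{Mo}. Choose a surface $S$
whose Picard lattice has an orthogonal basis $h,C_1,C_2$ with $h^2=6$
and $C_i^2=-2$. After reflections and changes of sign, $h$ is nef and
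the $C_i$ are effective. The only roots orthogonal to $h$ are $\pm
C_i$, so $C_1$ and $C_2$ are disjoint smooth rational curves. Consider
the primitive Mukai vectors
$$
v_0 = (4,h,1), \qquad v = (4,\,h-2C_1-2C_2,\,-3).
$$
Their squares are $-2$ and $14$.

The $h$-degree of every sheaf is divisible by $6$, while $v_0$ and $v$
have $h$-slope $6/4$. So for these vectors, slope semistability with
respect to $h$ implies slope stability. The walls for a bounded
discriminant are locally finite in the positive cone. Therefore, for a
general polarization $H$ close to the ray of $h$, the $H$-semistable
sheaves with vector $v_0$ or $v$ are exactly the $h$-slope stable ones,
and they are $H$-stable (see \cite[Section 4.C]{HL} and \cite[Section
2.3]{OG2}). By \cite[Theorem 8.1]{Yo}, the moduli space $M_H(v_0)$ is
not empty, and $X = M_H(v)$ is a projective hyperk\"ahler manifold of
type $K3^{[8]}$.

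Let $\E \in M_H(v_0)$. It is rigid and torsion-free, hence locally free
\cite{Mu}. We claim that $\E|_{C_i}$ is trivial. It has degree $0$, so
otherwise it has a quotient $\OO_{C_i}(-k)$ with $k \geq 1$. The kernel
of $\E \to \OO_{C_i}(-k)$ is $h$-slope stable, because $h \cdot C_i=0$,
and is therefore simple. But its Mukai vector has square $-4-8(k-1)$,
whereas the square is at least $-2$ for a simple sheaf.

Thus $\E|_{C_i} \cong \C^4 \otimes \OO_{C_i}$. A point $q \in Z \times
Z$ gives two quotients $Q_1,Q_2$ of $\C^4$ of dimension $2$, and an
exact sequence
$$
0 \to \E_q \to \E \to \mathcal T_q \to 0, \qquad
\mathcal T_q = (Q_1 \otimes \OO_{C_1}) \oplus (Q_2 \otimes \OO_{C_2}).
$$
The sheaf $\E_q$ is $h$-slope stable with Mukai vector $v$. We obtain a
morphism $Z \times Z \to X$.

The quotients $Q_i$ are recovered from $\E \to \mathcal T_q$, also in
families, by restricting to $C_i$ and taking sections. So $Z \times Z$
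is embedded in the Quot scheme of $\E$. By Serre duality,
$\Ext^1(\mathcal T_q,\E) = H^1(\E^* \otimes \mathcal T_q)^* = 0$. Hence
$\Hom(\E_q,\E)$ is spanned by the inclusion. It follows that $\E_q$
determines $q$, and that the connecting map $\Hom(\E_q,\mathcal T_q)
\to \Ext^1(\E_q,\E_q)$ is injective. Thus $Z \times Z \to X$ is a
closed embedding. Its image has dimension $8$ and carries no non-zero
holomorphic $2$-form, so it is Lagrangian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hk}]
Let $X$ be as in Lemma~\ref{lagr}, and let $\F$ be the structure sheaf
of the diagonal $\Delta \subset Z \times Z \subset X$. It is stable for
every polarization. The normal bundle $N$ of $\Delta$ in $X$ fits into
an exact sequence
$$
0 \to T_Z \to N \to \Omega_Z \oplus \Omega_Z \to 0.
$$
Since $H^0(\Omega_Z) = H^1(\OO_Z) = H^2(\OO_Z) = 0$, we have
$$
\Ext^1(\F,\F) = H^0(N) = H^0(T_Z) \cong \ssl_4^*.
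$$
The graphs of the elements of $PGL(4)$ form a family of deformations of
$\F$ whose Kodaira--Spencer map is bijective. Hence the deformation
space of $\F$ is smooth.

The natural map from $\Ext^*(\F,\F)$ to $H^0(\mathcal
E\mathit{xt}^*(\F,\F)) = H^0(\Lambda^*N)$ is multiplicative. Therefore
$\Ker\Upsilon$ lies in the kernel of $\Lambda^2H^0(T_Z) \to
H^0(\Lambda^2T_Z)$. By Lemma~\ref{homog} and Remark~\ref{grass}, this
kernel is $R_{\ssl_4}^\perp$. It consists of the forms $(x,y) \mapsto
\xi([x,y])$ with $\xi \in \ssl_4^*$. The rank of such a form is the
dimension of the coadjoint orbit of $\xi$, which is at least $6$ if
$\xi \neq 0$. So $\F$ is semi-rigid by Lemma~\ref{criterion}.

It remains to deform $\F^{\oplus 4}$. The first projection identifies
the structure sheaf of the first infinitesimal neighborhood of $\Delta$
in $Z \times Z$ with $\OO_Z \oplus \Omega_Z$, where $\Omega_Z$ is an
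ideal of square zero. Let $\mathcal S$ and $\mathcal Q$ be the
tautological subbundle and quotient bundle of $\C^4 \otimes \OO_Z$.
Then
$$
\Omega_Z = \mathcal H\mathit{om}(\mathcal Q,\mathcal S) \subset
\End(\C^4) \otimes \OO_Z,
$$
and the product of any two local sections of this subbundle is zero.
For $a \in \C$, let a local section $\omega$ of $\Omega_Z$ act on $\C^4
\otimes \OO_Z$ by $a\omega$. This defines a flat family of sheaves
$\G_a$ on $X$, with $\G_0 = \F^{\oplus 4}$.

A subsheaf $\G' \subset \G_a$ has the filtration $\Omega_Z\G' \subset
\G'$, whose quotients are $\OO_\Delta$-modules. So its Hilbert
polynomial is that of the underlying $\OO_Z$-module, for the
polarization restricted to $\Delta$. As in Proposition~\ref{open}, it
follows that $\G_a$ is semistable, and that a subsheaf with the same
reduced Hilbert polynomial has the form $M' \otimes \OO_Z$. If $a \neq
0$, the subspace $M' \subset \C^4$ must be invariant under all the
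fibers of $\Omega_Z$. These span $\ssl_4$, so $M'$ is $0$ or $\C^4$.
Thus $\G_a$ is stable for all $a \neq 0$.
\end{proof}

\section{Formality}\label{frm.sec}

We still have to prove Proposition~\ref{frm}. The dilations of the
fibers of $N$ give $\RHom(\F,\F)$ a second grading, by weight.
Admissibility says that the degree of a cohomology class equals its
weight, except possibly in the top weight, and the top weight does no
harm.

\begin{proof}[Proof of Proposition~\ref{frm}]
The support of $\F$ lies in the open set $Y \subset X$, so we may
compute on $Y$. Let $K = \Lambda^*\pi^*\A$ be the Koszul resolution of
$\F$. Its differential is the contraction with the tautological section
of $\pi^*N$. A local section of $N$ also acts on $K$ by contraction.
These operators have degree $1$, and they anticommute with each other
and with the differential. We obtain a map of sheaves of DG algebras
$$
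\bigoplus_{j=0}^r\Lambda^jN[-j] \to \pi_*\mathcal E\mathit{nd}(K),
$$
with zero differential on the left. Its composition with the
quasiisomorphism $\pi_*\mathcal E\mathit{nd}(K) \to \pi_*\mathcal
H\mathit{om}(K,\F)$ is an isomorphism. Hence it is a quasiisomorphism.
Take \v Cech complexes for a finite affine cover of $Z$. Since $\pi$ is
affine, we find that $\RHom(\F,\F)$ is quasiisomorphic to the DG
algebra
$$
B = \bigoplus_{j=0}^r B_j, \qquad B_j = \check C^*(Z,\Lambda^jN)[-j].
$$

Let $B' \subset B$ be spanned by the global sections of all the
$\Lambda^jN$, together with cocycles in $B_r$ which represent a basis
of $\bigoplus_{i>0}H^i(Z,\Lambda^rN)$. The global sections form a
subalgebra. The product of an element of $B_r$ with an element of $B_j$
vanishes for $j>0$, and $B' \cap B_0$ consists of the constants. Hence
$B'$ is a subalgebra with zero differential. By admissibility, the
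inclusion $B' \subset B$ is a quasiisomorphism. This proves formality.

Finally, $r \geq 2$, so the additional cocycles have degree at least
$3$. In degrees $1$ and $2$ the algebra $B'$ therefore consists of
$H^0(Z,N) = W^*$ and $H^0(Z,\Lambda^2N)$, with the exterior product.
\end{proof}

We end with a remark on the case that remains open. For a line bundle
on a projective manifold $X$, the map $\Upsilon$ is conjugate to the
exterior product $\Lambda^2H^0(\Omega_X) \to H^0(\Omega_X^2)$. This has
the same shape as in Proposition~\ref{frm}, with $\Omega_X$ in the
place of $N$. An example among line bundles thus amounts to a manifold
with no pencil of genus at least $2$ (see \cite{BC}), together with a
square matrix $\phi$ of holomorphic $1$-forms, of size at least $3$,
such that $\phi \wedge \phi=0$ and $\phi$ preserves no proper non-zero
constant subspace. The difference from our situation is that
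holomorphic $1$-forms are closed. Our freedom to choose $N$ does not
survive this condition, and we do not know whether such a manifold
exists.

\end{document}
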